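\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\hB}{\widehat B}
\newcommand{\hQ}{\widehat Q}

\begin{document}

\title{Linear instability of the viscous $Z$-pinch: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $z$-pinch is a plasma column, surrounded by vacuum and held together by the magnetic field of its own axial current. Bian, Guo and Tice showed that these equilibria of viscous compressible MHD are linearly unstable, and that a fastest normal mode bounds the growth of all linearized solutions. We give a short self-contained proof. One inequality gives the existence of the growing modes, the decay of their rates and the existence of a fastest mode. One identity gives the growth bound. We also show that the range of axial wave numbers in the original statement must be restricted.
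\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem in Eulerian coordinates}

Let $(r,\theta,z)$ be cylindrical coordinates on $\mathbb R^2\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. A plasma occupies part of the vessel $\{r<r_w\}$, and a layer of vacuum lies between it and the perfectly conducting wall. The density, velocity and magnetic field of the plasma obey
\begin{equation}\label{mhd}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\qquad p=A\rho^\gamma,\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla\big(p+\tfrac12|B|^2\big)=B\cdot\nabla B+\dv\bS(u),\\
\partial_tB=\nabla\times(u\times B),\qquad \dv B=0,
\end{cases}
\end{equation}
with $A>0$ and $\gamma>1$. The viscosities $\varepsilon,\delta>0$ are constant, and
\[
\bD u=\nabla u+\nabla u^T,\qquad \bD^0u=\bD u-\tfrac23(\dv u)\mathbb I,\qquad
\bS(u)=\varepsilon\bD^0u+\delta(\dv u)\mathbb I .
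\]
The vacuum field $\hB$ is free of divergence and curl, and is tangent to the wall. The interface moves with the fluid. If $n$ is its outer normal, then $n\cdot B=n\cdot\hB$ and $(p+\frac12|B|^2-\frac12|\hB|^2)n=\bS(u)n$ on it.

\subsection{Background}

The stability criteria for the inviscid $z$-pinch come from the energy principle \cite{BFKK} and are due to Kadomtsev \cite{K}; see \cite{CT} for a recent account. Bian, Guo and Tice constructed the growing modes rigorously, in \cite{BGT1} without viscosity and in \cite{BGT} with it. Bian \cite{Bian} has since studied nonlinear instability of ideal plasma columns. Our subject is the main theorem of \cite{BGT}, of which we know no other proof.

The proof in \cite{BGT} follows the modified variational method of Guo and Tice \cite{GT}. One freezes the growth rate in the viscous term, solves a family of minimization problems, and finds a fixed point. This is carried out in weighted radial spaces, separately for azimuthal wave numbers $m=0$ and $m\ne0$. High frequencies are then controlled by a lower bound for the dissipation, proved separately for $m=0$, $|m|=1$ and $|m|\ge2$.

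Our proof is assembled from known ideas. The positive root of a quadratic pencil was used as a Rayleigh functional by Duffin \cite{D} (see also \cite{JLT}), and Barston \cite{Ba} used it to characterize the maximal growth rate of a dissipative fluid. The reflection in Section~\ref{s4} is Nitsche's proof of Korn's inequality \cite{N}. For Rayleigh--Taylor problems, Jiang and Jiang \cite{JJ} and Dou, Wang and Wang \cite{DWW} work with three-dimensional $H^1$ fields, as we do, but keep the fixed point. A Korn inequality with degenerate density is used for viscous stars in \cite[Lemma 3.1]{CLW}. Our test fields are variants of those in \cite{K,BGT}, and the identity in Section~\ref{s5} condenses the Gronwall argument of \cite{GT,BGT}.

No result of these papers is assumed below. We use only Fourier series and the basic facts about $H^1$: density of smooth functions, traces, Poincar\'e's inequality and Rellich's theorem.

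\section{Steady state and main results}

\subsection{The $z$-pinch equilibrium}

Fix $0<r_0<r_w$ and put $\Omega=\{r<r_0\}$, $\Sigma=\{r=r_0\}$ and $\Omega^v=\{r_0<r<r_w\}$. We assume that the equilibrium pressure satisfies
\begin{equation}\label{hyp}
p\in C^{2,1}([0,r_0]),\quad p>0\text{ on }[0,r_0),\quad p(r_0)=0,\quad
\beta(r):=-\frac2{r^2}\int_0^rs^2p'(s)\,ds\ge0 .
\end{equation}
The admissible pressures of \cite{BGT} satisfy \eqref{hyp} and two further conditions near $r_0$, which we do not need. The equilibrium is
\[
u=0,\quad \rho=(p/A)^{1/\gamma},\quad B=B_\theta e_\theta,\quad
\hB=\frac{br_0}{r}e_\theta,\qquad\text{where } B_\theta=\sqrt\beta,\quad b=B_\theta(r_0).
\]
Throughout, $C$ denotes constants depending only on the equilibrium and the parameters above, and $\|\cdot\|$ is the $L^2$ norm. From \eqref{hyp},
\begin{equation}\label{beta}
0\le\beta\le Cr,\qquad 2p'=-r^{-2}(r^2\beta)',\qquad r_0^2b^2=4\int_0^{r_0}sp(s)\,ds>0 .
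\end{equation}

\subsection{The linearized problem and main results}

For a displacement $g$, let $Q=\nabla\times(g\times B)$ and
\[
Fg=\nabla(g\cdot\nabla p+\gamma p\dv g)+(\nabla\times B)\times Q+(\nabla\times Q)\times B .
\]
With $n=e_r$, the linearized system studied in \cite{BGT} is
\begin{equation}\label{lin}
\begin{cases}
\rho g_{tt}=Fg+\dv\bS(g_t)&\text{in }\Omega,\\
\dv\hQ=0,\quad\nabla\times\hQ=0&\text{in }\Omega^v,\\
n\cdot\hQ=0&\text{on }\{r=r_w\},\\
n\cdot\hQ=n\cdot\nabla\times(g\times\hB)&\text{on }\Sigma,\\
\big(-\gamma p\dv g+B\cdot Q+\frac12g\cdot\nabla|B|^2\big)n-\bS(g_t)n\\
\qquad=\big(\hB\cdot\hQ+\frac12g\cdot\nabla|\hB|^2\big)n&\text{on }\Sigma.
\end{cases}
\end{equation}
The vacuum equations determine $\hQ$ from $g$ up to the axisymmetric fields $e_\theta/r$ and $e_z$. As in \cite{BGT}, the axisymmetric part of $\hQ$ is taken to be zero. Since $n\cdot\nabla\times(g\times\hB)=(b/r_0)\partial_\theta g_r$ on $\Sigma$, this means that $\hQ=\nabla\phi_g$, where
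\begin{equation}\label{phi}
\int_{\Omega^v}\nabla\phi_g\cdot\nabla\bar\psi=-\frac b{r_0}\int_\Sigma\partial_\theta g_r\,\bar\psi
\qquad\text{for all }\psi\in H^1(\Omega^v).
\end{equation}
For $g\in H^1:=H^1(\Omega;\mathbb C^3)$ the right side is a pairing of $H^{-1/2}(\Sigma)$ with $H^{1/2}(\Sigma)$, and it vanishes for constant $\psi$. So $\nabla\phi_g$ exists, is unique, and satisfies $\|\nabla\phi_g\|\le C\|g\|_{H^1}$.

Put $\sigma(g)=\partial_rg_r-g_r/r+\partial_zg_z$, and define the mass, the dissipation and the potential energy by
\begin{align}
J(g)&=\int_\Omega\rho|g|^2,\qquad D(g)=\int_\Omega\Big[\frac\varepsilon2|\bD^0g|^2+\delta|\dv g|^2\Big],\notag\\
W(g)&=\int_\Omega\Big[\gamma p|\dv g|^2+\beta|\sigma(g)|^2
+\frac\beta{r^2}\big(|\partial_\theta g_r|^2+|\partial_\theta g_z|^2\big)+\frac{2p'}r|g_r|^2\Big]
+\|\nabla\phi_g\|^2.\label{W}
\end{align}
The corresponding Hermitian forms are written $J(g,h)$, $D(g,h)$ and $W(g,h)$.

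\begin{defi}\label{weak}
A \emph{weak solution} on $[0,T)$ is a function $g\in C^1([0,T);H^1)$ with $\sqrt\rho\,g_t\in C^1([0,T);L^2)$ such that
\begin{equation}\label{weq}
J(g_{tt},h)+D(g_t,h)+W(g,h)=0\qquad\text{for all }h\in H^1 .
\end{equation}
\end{defi}

Lemma~\ref{green} shows that $H^2$ solutions of \eqref{lin} satisfy \eqref{weq}. The regularity in time is left implicit in \cite{BGT}; the energy identities used there presuppose at least the amount required here.

For $(m,k)\in\mathbb Z^2$, let $V_{m,k}$ be the closed subspace of $H^1$ consisting of the fields
\begin{equation}\label{mode}
g=\big(\xi(r)e_r-i\zeta(r)e_\theta+i\eta(r)e_z\big)e^{i(m\theta+kz)} .
\end{equation}
We call $(\xi,\eta,\zeta)$ the \emph{profile} of $g$. For $s>0$ set
\begin{equation}\label{lambda}
\lambda_{m,k}(s)=\inf\{W(g)+sD(g):\ g\in V_{m,k},\ J(g)=1\}.
\end{equation}
This is the infimum of the energy $E_{m,k}$ of \cite{BGT}; see Remark~\ref{same}. Finally, let
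\[
\cB=\{(m,k):\lambda_{m,k}(s)<0\text{ for some }s>0\}=\{(m,k):W(g)<0\text{ for some }g\in V_{m,k}\}.
\]
A \emph{growing mode} is a weak solution $e^{\mu t}g$ with $\mu>0$ and $0\ne g\in V_{m,k}$. Taking $h=g$ in \eqref{weq} shows that one can exist only if $(m,k)\in\cB$.

\begin{thm}[cf.\ {\cite[Theorem 2.3]{BGT}}]\label{main}
Assume \eqref{hyp}. For every $(m,k)\in\cB$ there is exactly one $\mu=\mu_{m,k}>0$ with $\lambda_{m,k}(\mu)=-\mu^2$. This infimum is attained at a field $g$ with real profile in $C^2((0,r_0])$, and $e^{\mu t}g$ is a growing mode which solves \eqref{lin} classically off the axis. Moreover:
\begin{itemize}
\item[1)] $(0,k)\in\cB$ for every $k\ne0$. In particular, every $z$-pinch is unstable.
\item[2)] If $m\ne0$ and $2p'(r^*)+m^2B_\theta^2(r^*)/r^*<0$ for some $r^*$, then $(m,k)\in\cB$ for all sufficiently large $|k|$.
\item[3)] $\mu_{m,k}\le C(1+|m|+|k|)^{-1/2}$ on $\cB$. The supremum $\Lambda=\sup_{\cB}\mu_{m,k}$ is attained, and $0<\Lambda<\infty$.
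\item[4)] Every weak solution satisfies
\begin{equation}\label{growth}
\big[J(g_t)+D(g_t)+J(g_{tt})\big](t)\le Ce^{2\Lambda t}\big[J(g_t)+D(g_t)+J(g_{tt})\big](0).
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
In \cite{BGT}, parts 1) and 2) are stated for all $k\in\mathbb Z$. The proofs there (Propositions 3.13 and 3.25) divide by $k$ in the first case and take $k$ large in the second, so they cover the ranges above. The unrestricted assertions are false. Proposition~\ref{stable} and Remark~\ref{example} show that $k=0$ never carries a growing mode, and that 2) can also fail for small $k\neq0$.
\end{rmk}

\begin{rmk}
The quantities $J(g)$ and $D(g)$ are $\|g\|_1^2$ and $\|g\|_2^2$ as used in \cite[Section 5]{BGT}. The estimate there has the additional term $\|\hQ_t(0)\|^2$ on the right, so \eqref{growth} implies it.
\end{rmk}

The proof rests on the form \eqref{W} of the energy. Only the term containing $p'$ can be negative, and it has no derivative of $g$, whereas $J+D$ controls the whole $H^1$ norm. Hence a positive root $\mu$ of $\mu^2J(g)+\mu D(g)+W(g)=0$ satisfies
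\[
\min(\mu,\mu^2)\,\|g\|_{H^1}\le C\|g\| .
\]
This inequality makes $\mu$ small at high frequencies, and it gives the compactness needed to maximize $\mu$ directly. All $(m,k)$ are handled together, without weighted spaces or a fixed point.

\section{The variational problem}

\subsection{Weak formulation in cylindrical coordinates}

Let $\mathcal D$ be the space of smooth fields on $\overline\Omega$ that vanish near the axis. It is dense in $H^1$. Indeed, take a smooth $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. As $\nu\to\infty$, the cutoffs $\chi_\nu=\chi(\nu^{-1}\log r)$ tend to $1$ boundedly almost everywhere, and $\|\nabla\chi_\nu\|^2\le C/\nu$. So $\chi_\nu g\to g$ in $H^1$ for every smooth $g$.

\begin{lem}\label{forms}
The forms $J$, $D$ and $W$ are bounded and sequentially weakly lower semicontinuous on $H^1$, and
\begin{equation}\label{lower}
-W(g)\le C\|g\|\,\|g\|_{H^1}.
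\end{equation}
\end{lem}

\begin{proof}
For smooth $g$, integrating $\partial_r\big(r(r_0-r)|g|^2\big)$ with respect to $dr\,d\theta\,dz$ gives
\begin{equation}\label{hardy}
r_0\int_\Omega\frac{|g|^2}r=2\|g\|^2-2\re\int_\Omega(r_0-r)\,\bar g\cdot\partial_rg\le C\|g\|\,\|g\|_{H^1}.
\end{equation}
The inequality extends to $H^1$ by density, and it implies \eqref{lower}. Each of $|\sigma(g)|$, $|\partial_\theta g_r|/r$ and $|\partial_\theta g_z|/r$ is at most $2|\nabla g|+|g|/r$. Since $\beta\le Cr$, the integrand in \eqref{W} is bounded in modulus by $C(|\nabla g|^2+|g|^2/r)$. Thus $W$ is bounded, and so clearly are $J$ and $D$.

By \eqref{hardy} and Rellich's theorem, the term containing $p'$ is continuous along weakly convergent sequences. All other terms are bounded nonnegative forms, hence weakly lower semicontinuous.
\end{proof}

\begin{lem}\label{green}
Let $g,v\in H^1$ be of class $H^2$ away from the axis, and put
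\[
\cT(g,v)=\big(\beta\sigma(g)+\hB\cdot\nabla\phi_g\big)n+\bS(v)n\quad\text{on }\Sigma .
\]
The last condition in \eqref{lin} is $\cT(g,g_t)=0$, and for all $h\in\mathcal D$,
\begin{equation}\label{gr}
W(g,h)+D(v,h)=-\int_\Omega\big(Fg+\dv\bS(v)\big)\cdot\bar h+\int_\Sigma\cT(g,v)\cdot\bar h .
\end{equation}
In particular, $H^2$ solutions of \eqref{lin} satisfy \eqref{weq}.
\end{lem}

\begin{proof}
Write $\sigma=\sigma(g)$ and $j=B_\theta'+B_\theta/r$, so that $jB_\theta=-p'$. Then
\[
Q=\frac{B_\theta}r\partial_\theta g_r\,e_r-(B_\theta\sigma+jg_r)e_\theta+\frac{B_\theta}r\partial_\theta g_z\,e_z,
\qquad B\cdot Q=-\beta\sigma+p'g_r .
\]
On $\Sigma$ we have $p=0$ and $p'+\frac12\beta'=-b^2/r_0=\frac12\partial_r|\hB|^2$. This proves the claim about the boundary condition.

The magnetic terms of $Fg$ add up to $-\nabla(B\cdot Q)+B\cdot\nabla Q+Q\cdot\nabla B$, and
\[
B\cdot\nabla Q+Q\cdot\nabla B=\frac{B_\theta}r(\partial_\theta Q_r-2Q_\theta)e_r
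+\Big(\frac{B_\theta}r\partial_\theta Q_\theta+jQ_r\Big)e_\theta+\frac{B_\theta}r\partial_\theta Q_z\,e_z .
\]
The $e_\theta$ component here is $-\beta r^{-1}\partial_\theta\sigma$, which cancels that of $\nabla(\beta\sigma)$. Therefore
\begin{equation}\label{F}
Fg=\nabla(\gamma p\dv g)+\Big[\frac{\partial_r(r^2\beta\sigma)}{r^2}+\frac\beta{r^2}\partial_\theta^2g_r-\frac{2p'}rg_r\Big]e_r
+\Big[\beta\partial_z\sigma+\frac\beta{r^2}\partial_\theta^2g_z\Big]e_z .
\end{equation}
(Only $\beta$ occurs in \eqref{F}. At zeros of $\beta$, where $B_\theta$ need not be smooth, $F$ is understood by this formula, as in the cylindrical equations of \cite{BGT}.)

Multiply by $\bar h$ and integrate by parts, using $dx=r\,dr\,d\theta\,dz$, the identity $r\partial_r(h_r/r)=\partial_rh_r-h_r/r$, and $p(r_0)=0$:
\[
-\int_\Omega Fg\cdot\bar h=W(g,h)-\int_{\Omega^v}\nabla\phi_g\cdot\nabla\bar\phi_h-\int_\Sigma\beta\sigma\bar h_r .
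\]
By \eqref{phi} for $\phi_h$, tested with $\psi=\phi_g$,
\[
\int_{\Omega^v}\nabla\phi_g\cdot\nabla\bar\phi_h=-\frac b{r_0}\int_\Sigma\phi_g\,\partial_\theta\bar h_r=\int_\Sigma(\hB\cdot\nabla\phi_g)\bar h_r .
\]
Adding $-\int_\Omega\dv\bS(v)\cdot\bar h=D(v,h)-\int_\Sigma\bS(v)n\cdot\bar h$ gives \eqref{gr}. The last assertion follows from Lemma~\ref{forms} and the density of $\mathcal D$.
\end{proof}

\subsection{Normal modes}\label{nm}

Rotations about the axis and translations in $z$ act unitarily on $H^1$ and preserve $J$, $D$ and $W$. Their joint eigenspaces are the $V_{m,k}$. Hence $H^1$ is the orthogonal sum of the $V_{m,k}$, and these spaces are also mutually orthogonal for each of the three forms. Projecting $\mathcal D$ onto $V_{m,k}$ shows that $\mathcal D\cap V_{m,k}$ is dense in $V_{m,k}$.

For $g$ as in \eqref{mode}, put $a=\xi'-\xi/r$. Then \eqref{W} becomes
\begin{equation}\label{Wmk}
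\begin{split}
W(g)=4\pi^2\int_0^{r_0}\Big[&\gamma p\Big|a-k\eta+\frac{2\xi+m\zeta}r\Big|^2+\beta|a-k\eta|^2\\
&+\frac{m^2\beta}{r^2}\big(|\xi|^2+|\eta|^2\big)+\frac{2p'}r|\xi|^2\Big]r\,dr+\|\nabla\phi_g\|^2 .
\end{split}
\end{equation}
By \eqref{phi}, the last term is a constant multiple of $|m\xi(r_0)|^2$. Up to a factor of modulus one, each cylindrical entry of $\bD^0g$ is a real linear combination of the profile and its derivative, and so is $\dv g$. Thus $J$, $D$ and $W$ have real coefficients on $V_{m,k}$: each is the sum of its values on the real and imaginary parts of the profile.

\subsection{The sign of the potential energy}

\begin{proof}[Proof of Theorem~\ref{main}, parts 1) and 2)]
Let $k\ne0$. Take a real, nonzero $\xi\in C_c^\infty(0,r_0)$ and set $\eta=a/k$. Then $\nabla\phi_g=0$.

If $m=0$, take $\zeta=0$. By \eqref{Wmk},
\[
W(g)=8\pi^2\int_0^{r_0}r^{-2\gamma}\,(r^{2\gamma}p)'\,\xi^2\,dr .
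\]
The function $r^{2\gamma}p$ is positive on $(0,r_0)$ and vanishes at $r_0$, so its derivative is negative on some interval. If $\xi$ is supported there, then $W(g)<0$.

If $m\ne0$, take $\zeta=-2\xi/m$. Then
\[
W(g)=4\pi^2\int_0^{r_0}\Big(2p'+\frac{m^2\beta}r\Big)\xi^2\,dr+\frac{4\pi^2m^2}{k^2}\int_0^{r_0}\frac{\beta a^2}r\,dr .
\]
Fix $\xi$ supported so close to $r^*$ that the first integral is negative. Then $W(g)<0$ for all large $|k|$.
\end{proof}

The rest of this section shows that the restrictions on $k$ cannot be dropped. It is not used in the proof of Theorem~\ref{main}.

Let $m\ne0$ and $\kappa=m^2+k^2r^2$, and let the profile be real. Completing the square gives
\begin{equation}\label{square}
(a-k\eta)^2+\frac{m^2\eta^2}{r^2}=\kappa\Big(\frac\eta r-\frac{kra}\kappa\Big)^2+\frac{m^2a^2}\kappa .
\end{equation}
In the vacuum, $\phi_g=if(r)e^{i(m\theta+kz)}$ with $f$ real and $(rf')'=\kappa f/r$. So $q=f'$ satisfies
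\begin{equation}\label{vac}
\|\nabla\phi_g\|^2=4\pi^2\int_{r_0}^{r_w}\Big[q^2+\frac{((rq)')^2}\kappa\Big]r\,dr,\qquad
r_0q(r_0)=mb\,\xi(r_0),\quad q(r_w)=0 .
\end{equation}

\begin{prop}\label{stable}
If $k^2r_w^2\le m^2(m^2-1)$, and in particular if $k=0$, then $(m,k)\notin\cB$.
\end{prop}

\begin{proof}
It suffices to show that $W(g)\ge0$ for $g\in\mathcal D\cap V_{m,k}$ with real profile. If $m=0$, then $k=0$, and $\int2p'\xi^2dr=-4\int p\xi\xi'dr$ turns \eqref{Wmk} into
\[
W(g)=4\pi^2\int_0^{r_0}\big[(\gamma-1)p\,(\xi'+\xi/r)^2+(p+\beta)a^2\big]r\,dr\ge0 .
\]
If $m\ne0$, the hypothesis says that $\kappa\le m^4$ on $[0,r_w]$. So \eqref{square} is at least $a^2/m^2$, and \eqref{vac} gives
\[
\frac{\|\nabla\phi_g\|^2}{4\pi^2}\ge\frac2{m^2}\int_{r_0}^{r_w}|rq\,(rq)'|\,dr\ge b^2\xi(r_0)^2 .
\]
By \eqref{beta}, $\int_0^{r_0}2p'\xi^2dr=2\int_0^{r_0}\beta a\xi\,dr-b^2\xi(r_0)^2$. Inserting these three facts into \eqref{Wmk}, we find
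\[
W(g)\ge4\pi^2\int_0^{r_0}\beta\Big(\frac am+\frac{m\xi}r\Big)^2r\,dr\ge0 .\qedhere
\]
\end{proof}

\begin{rmk}\label{example}
Given $m\ne0$, let $N=2m^2$ and $p=1-(r/r_0)^N$. This pressure is admissible in the sense of \cite{BGT}, and
\[
2p'+\frac{m^2\beta}r=\frac{2N}r\Big(\frac r{r_0}\Big)^N\Big(\frac{m^2}{N+2}-1\Big)<0\quad\text{on }(0,r_0].
\]
So the hypothesis of 2) holds, but there is no growing mode with $k^2r_w^2\le m^2(m^2-1)$.
\end{rmk}

\section{Lower bound of the dissipation and the largest growing mode}\label{s4}

We first prove Korn's inequality in the form we need, by Nitsche's reflection.

\begin{prop}\label{korn}
For all $g\in H^1$ we have $\|g\|_{H^1}^2\le C\big(J(g)+D(g)\big)$.
\end{prop}

\begin{proof}
Let $g$ be smooth on $\overline\Omega$. The maps
\[
\Phi_\ell(r,\theta,z)=\big(r_0-\ell(r-r_0),\theta,z\big),\qquad \ell=1,2,
\]
send the shell $\{r_0\le r\le\frac54r_0\}$ diffeomorphically into $\{\frac12r_0\le r\le r_0\}$. Let $\Phi_\ell'$ be the Jacobian matrix in Cartesian coordinates, and put $G_\ell=(\Phi_\ell')^T(g\circ\Phi_\ell)$. By the chain rule,
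\[
\bD G_\ell=(\Phi_\ell')^T\big((\bD g)\circ\Phi_\ell\big)\Phi_\ell'+2\sum_{i=1}^3(g_i\circ\Phi_\ell)\nabla^2\Phi_\ell^i .
\]
On $\Sigma$, the map $\Phi_\ell$ is the identity and $\Phi_\ell'=\diag(-\ell,1,1)$ in the frame $(e_r,e_\theta,e_z)$. Hence $3G_1-2G_2=g$ on $\Sigma$.

Extend $g$ by $3G_1-2G_2$, multiplied by a fixed cutoff equal to $1$ near $r_0$ and to $0$ near $\frac54r_0$. This gives a compactly supported Lipschitz field $G$ on $\mathbb R^2\times\mathbb T$ with $\|\bD G\|\le C(\|\bD g\|+\|g\|)$. Plancherel's theorem gives $\|\bD G\|^2=2\|\nabla G\|^2+2\|\dv G\|^2$. Since $|\bD g|^2=|\bD^0g|^2+\frac43|\dv g|^2$, we conclude that
\begin{equation}\label{korn0}
\|g\|_{H^1}^2\le C\big(D(g)+\|g\|^2\big).
\end{equation}
By density, this holds on all of $H^1$.

If the proposition failed, there would be $g_\nu$ with $\|g_\nu\|_{H^1}=1$ and $J(g_\nu)+D(g_\nu)\to0$. A subsequence converges in $L^2$, and its limit is zero because $\rho>0$ in $\Omega$. This contradicts \eqref{korn0}.
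\end{proof}

We now construct the growing modes. Write
\[
P_s=s^2J+sD+W .
\]
If $W(g)<0$, then $s\mapsto P_s(g)$ is increasing on $[0,\infty)$ and has exactly one positive zero, which we call $\mu(g)$.

\begin{proof}[Proof of the first assertions of Theorem~\ref{main} and of part 3)]\mbox{}

\textbf{Step 1: the basic inequality.} Let $W(g)<0$. Then $\mu(g)^2J(g)+\mu(g)D(g)=-W(g)$. We bound the left side from below by Proposition~\ref{korn} and the right side from above by \eqref{lower}, and obtain
\begin{equation}\label{key}
\min\big(\mu(g),\mu(g)^2\big)\,\|g\|_{H^1}\le C\|g\| .
\end{equation}

\textbf{Step 2: the growth rates.} For $(m,k)\in\cB$, define
\[
\mu_{m,k}=\sup\{\mu(g):\ g\in V_{m,k},\ W(g)<0\}>0 .
\]
A field $g\in V_{m,k}$ satisfies $\partial_zg=ikg$ and $\partial_\theta g=img+e_z\times g$, so $(1+|m|+|k|)\|g\|\le C\|g\|_{H^1}$. By \eqref{key},
\[
\mu_{m,k}\le C(1+|m|+|k|)^{-1/2}.
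\]
Since $\cB$ is nonempty by part 1), the supremum $\Lambda$ of these numbers is positive, finite and attained.

\textbf{Step 3: a maximizer.} Fix $(m,k)\in\cB$ and write $\mu=\mu_{m,k}$. By the definition of $\mu$,
\begin{equation}\label{pos}
P_s\ge0\ \text{ on }V_{m,k}\qquad\text{for all }s\ge\mu .
\end{equation}
Choose $g_\nu\in V_{m,k}$ with $\|g_\nu\|=1$ and $\mu(g_\nu)\to\mu$. By \eqref{key}, this sequence is bounded in $H^1$. So a subsequence converges weakly in $H^1$ and strongly in $L^2$ to some $g\in V_{m,k}$ with $\|g\|=1$. By Lemma~\ref{forms},
\[
0\le P_\mu(g)\le\liminf P_\mu(g_\nu)=\liminf\big(P_\mu(g_\nu)-P_{\mu(g_\nu)}(g_\nu)\big)=0 .
\]
By \eqref{pos} and Section~\ref{nm}, $P_\mu$ also vanishes on the real and imaginary parts of the profile. One of them is nonzero, so we may take the profile to be real and normalize $J(g)=1$.

Thus $\lambda_{m,k}(\mu)=-\mu^2$, and the infimum is attained at $g$. No other $s>0$ satisfies $\lambda_{m,k}(s)=-s^2$, because $\lambda_{m,k}(s)$ is nondecreasing in $s$.

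\textbf{Step 4: the equations.} The Cauchy--Schwarz inequality for the nonnegative form $P_\mu$ gives $P_\mu(g,h)=0$ for $h\in V_{m,k}$. By orthogonality, this holds for all $h\in H^1$. So $e^{\mu t}g$ is a weak solution.

Taking $h$ supported in $\{0<r<r_0\}$ gives $\mu^2\rho g=Fg+\mu\dv\bS(g)$ there, in the sense of distributions. This is a linear system of ordinary differential equations for $(\xi,\eta,\zeta)$, with coefficients continuous on $(0,r_0]$. The second derivatives are multiplied by the positive $C^1$ matrix
\[
\diag\big(\gamma p+\beta+\mu(\tfrac43\varepsilon+\delta),\ \mu\varepsilon,\ \mu\varepsilon\big).
\]
Solving for them shows that the profile is $H^2$, and then $C^2$, on every interval $[r_1,r_0]$ with $r_1>0$. Now \eqref{gr}, with $v=\mu g$ and arbitrary $h\in\mathcal D$, gives $\cT(g,\mu g)=0$. Finally, $\phi_g$ is harmonic and is a single Fourier mode, so it is smooth on $\overline{\Omega^v}$. Hence $e^{\mu t}(g,\nabla\phi_g)$ solves \eqref{lin} classically off the axis.
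\end{proof}

\begin{rmk}\label{same}
We check that \eqref{lambda} is the infimum considered in \cite{BGT}. The spaces $X_k$ and $Y_{m,k}$ of that paper are completions, in a norm equivalent to $(J+D)^{1/2}$, of certain classes of smooth real profiles. These classes give Lipschitz fields, and they contain all smooth profiles vanishing near $r=0$. By Proposition~\ref{korn}, the completions are exactly the real profiles of $V_{m,k}$.

By \eqref{Wmk}, \eqref{square} and \eqref{vac}, the functionals of \cite{BGT} are $\mathcal J=\frac12J$ and $E_{m,k}=\frac12(W+sD)$, with one difference. For $m\ne0$, the energy is also minimized over all $q$ with the boundary values in \eqref{vac}. That problem is convex, and $q=f'$ solves its Euler--Lagrange equation $\big(r(rq)'/\kappa\big)'=q$. So the two infima agree.
\end{rmk}

\section{Growth of solutions of the linearized system}\label{s5}

The form $P_\Lambda$ is nonnegative on every $V_{m,k}$. This follows from \eqref{pos} if $(m,k)\in\cB$, and from $W\ge0$ otherwise. By orthogonality and continuity,
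\begin{equation}\label{Ppos}
P_\Lambda\ge0\quad\text{on }H^1 .
\end{equation}

\begin{lem}\label{lyap}
Every weak solution $w$ satisfies
\[
\big[J(w)+D(w)+J(w_t)\big](t)\le Ce^{2\Lambda t}\big[J(w)+D(w)+J(w_t)\big](0).
\]
\end{lem}

\begin{proof}
Consider the $C^1$ function
\[
L(t)=J(w_t)+\Lambda^2J(w)+\Lambda D(w)+P_\Lambda(w).
\]
By \eqref{Ppos}, Lemma~\ref{forms} and Proposition~\ref{korn}, it is bounded above and below by positive multiples of $J(w)+D(w)+J(w_t)$. Taking $h=w_t$ in \eqref{weq} gives $\frac d{dt}\big(J(w_t)+W(w)\big)=-2D(w_t)$. Hence
\[
L'=-2D(w_t)+4\Lambda\re D(w_t,w)+4\Lambda^2\re J(w_t,w).
\]
Subtracting $2\Lambda L$ and collecting squares, we obtain
\[
L'-2\Lambda L=-2D(w_t-\Lambda w)-2\Lambda J(w_t-\Lambda w)-2\Lambda P_\Lambda(w)\le0 .
\]
Therefore $L(t)\le e^{2\Lambda t}L(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 4)]
For small $\tau>0$, the quotient $w(t)=\big(g(t+\tau)-g(t)\big)/\tau$ is a weak solution on $[0,T-\tau)$. As $\tau\to0$, Definition~\ref{weak} gives $w(t)\to g_t(t)$ in $H^1$ and $\sqrt\rho\,w_t(t)\to\sqrt\rho\,g_{tt}(t)$ in $L^2$, for each $t\in[0,T)$. Passing to the limit in Lemma~\ref{lyap} proves \eqref{growth}.
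\end{proof}

\end{document}
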